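\documentclass[11pt,a4paper]{article}
\usepackage[text={160mm,254mm},centering]{geometry}
\usepackage{parskip,hyperref,amsthm,amsmath,amssymb,microtype}

\renewcommand{\mathbb}{\mathbf}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remarks}
\renewcommand{\section}{\subsection}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\OO}{\mathcal{O}}

\title{On Chern numbers of minimal varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which linear combinations of Chern numbers, and which Betti
numbers, are bounded by a constant times \(K_X^n\) on smooth complex
projective \(n\)-folds with \(K_X\) nef and big. For these varieties, the
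boundedness question for Chern ratios, which goes back to B.~Hunt, has a
negative answer in every dimension \(n\geqslant3\). For threefolds,
\(c_3/K_X^3\) is bounded below but not above.
\end{abstract}

\section{Introduction}

By a \emph{minimal \(n\)-fold} we mean a connected smooth complex
projective variety \(X\) of dimension \(n\) whose canonical bundle is nef
and big. Its volume \(v(X)=K_X^n\) is a positive integer. A numerical
invariant \(\Phi\) is \emph{linearly bounded} if there is a constant \(C\)
such that
\[
|\Phi(X)|\leqslant C\,v(X)\qquad\text{for every minimal \(n\)-fold } X.
\]
For \(n=2\), the inequalities of Noether and Bogomolov--Miyaoka--Yau show
that \(c_2\) is linearly bounded. The geography of surfaces therefore takes
place in a bounded range of slopes.

Hunt \cite{hunt} began the study of geography in dimension three. Its first
problem is to decide whether the region of Chern ratios is still bounded;
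see the introductions of \cite{chang} and \cite{ds}.

\begin{question}
Is every Chern number linearly bounded on minimal \(n\)-folds? If not,
which ones are?
\end{question}

The answer is known when \(K_X\) is \emph{ample}. For threefolds, Chang, Kim
and Nollet \cite{ckn} bounded \(c_3\) quadratically, and Chang and Lopez
\cite{cl} bounded it linearly. Du and Sun \cite{ds} then proved, in every
dimension, that
\begin{equation}\label{eq:ds}\tag{DS}
|c_{i_1}\cdots c_{i_r}(X)|\leqslant C_n\,v(X)\qquad(K_X\text{ ample}).
\end{equation}
They use the Gauss map of a pluricanonical embedding, and a minimal
\(n\)-fold need not have such an embedding.

Much less is known when \(K_X\) is only nef and big; see the introduction of
\cite{muller}. Miyaoka's inequality concerns \(c_1^{n-2}c_2\). Lu, Tan and
Zuo \cite{ltz} proved \(18c_3>c_1^3\) for certain threefolds fibred in
minimal surfaces. By Martinelli, Schreieder and Tasin \cite{mst}, minimal
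\(n\)-folds of a given volume form a bounded family, but this gives no rate
of growth.

We answer both parts of the question. Write \(\td_i\) for the \(i\)th Todd
polynomial. Up to nonzero constants, the numbers \(c_1^j\td_{n-j}\) are the
coefficients of the Hilbert polynomial \(\chi(X,tK_X)\).

\begin{theorem}\label{thm:chern}
Let \(\Phi\) be a real linear combination of Chern numbers in dimension
\(n\). If \(\Phi\) lies in the span of the numbers \(c_1^j\td_{n-j}\),
\(0\leqslant j\leqslant n\), then it is linearly bounded. Otherwise there
are \(c>0\) and minimal \(n\)-folds of arbitrarily large volume with
\[
|\Phi(X)|\geqslant c\,v(X)^2.
\]
\end{theorem}

For threefolds we can locate the failure of \eqref{eq:ds} exactly. Let
\(N(X)\) be the number of prime divisors of \(X\) that are contracted to
points by the morphism to the canonical model.

\begin{theorem}\label{thm:three}
\textup{(a)} There is an absolute constant \(C\) such that every minimal
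threefold satisfies
\[
b_3\leqslant Cv,\qquad 0\leqslant b_2-N\leqslant Cv,\qquad
|c_3-2N|\leqslant Cv.
\]
In particular, \(c_3\geqslant-Cv\).

\textup{(b)} For every \(k\geqslant3\) there is a minimal threefold \(X_k\)
with
\[
v=24(113k-112),\qquad c_3=54k^2-632k+448,\qquad N\geqslant27(k-1)^2.
\]
\end{theorem}

This settles the same question for Betti numbers, in all dimensions.

\begin{theorem}\label{thm:betti}
Let \(0\leqslant i\leqslant 2n\). The Betti number \(b_i\) is linearly
bounded on minimal \(n\)-folds if and only if \(i\in\{0,1,2n-1,2n\}\) or
\(i=n\leqslant3\).
\end{theorem}

To deduce Theorem~\ref{thm:betti}, note that the case \(i=n=3\) is in
Theorem~\ref{thm:three}(a). The other bounded cases are elementary, and
follow from Proposition~\ref{prop:forms} below and Poincar\'e duality. For
the remaining pairs \((n,i)\), let \(Z\) be a product of \(n-3\) curves of
genus two. Then \(X_k\times Z\) has volume \(O(k)\), while
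\[
b_i(X_k\times Z)\geqslant 27(k-1)^2\bigl(b_{i-2}(Z)+b_{i-4}(Z)\bigr).
\]
The last factor is positive for each of these pairs.

\begin{remark}
(i) \emph{The only linearly bounded Chern monomials are \(c_1^n\) and
\(c_1^{n-2}c_2\).} Since \(\td=e^{c_1/2}\hat A\), the span in
Theorem~\ref{thm:chern} is that of the numbers \(c_1^{n-2j}\hat A_j\). Take
an element of this span, and let \(j\) be the largest index that occurs in
it. Dividing by \(c_1^{n-2j}\) and putting \(c_1=0\) leaves a nonzero
multiple of \(\hat A_j|_{c_1=0}\). Here both \(c_{2j}\) and \(c_2^j\) occur,
because their coefficients are nonzero multiples of the Bernoulli number
\(B_{2j}\). So the element is not a monomial if \(j\geqslant2\). The terms
with \(j\leqslant1\) span the two monomials named.

(ii) On minimal threefolds, the ratio
\((\alpha c_1^3+\beta c_1c_2+\gamma c_3)/v\) is bounded below exactly when
\(\gamma\geqslant0\). Hunt's ratio \(c_3/c_1c_2\) is unbounded.

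(iii) By \eqref{eq:ds}, for large \(k\) no deformation of \(X_k\) has ample
canonical bundle.

(iv) We do not determine how fast the unbounded invariants can grow. In
particular, we do not know whether \(N=O(v^2)\) for threefolds.
\end{remark}

In higher dimension the growth can be faster than quadratic. Let
\(s_n=n!\operatorname{ch}_n(T_X)\) be the Milnor number.

\begin{theorem}\label{theorem:examples}
For each \(n\geqslant3\) there are minimal \(n\)-folds \(X_{n,k}\),
\(k\geqslant3\), whose volume is a nonconstant linear function of \(k\), and
for which
\[
b_2\geqslant N\geqslant27(k-1)^{n-1},\qquad
s_n=27(-1)^{n-1}\binom{2n-2}{n-1}k^{n-1}+O(k^{n-2}).
\]
\end{theorem}

\section{The proofs}

Below, \(X\) is a minimal \(n\)-fold and \(v=v(X)\). The letter \(C\) denotes
a positive constant that depends only on \(n\) and may change from line to
line.

Let \(\pi\colon X\to Y\) be the morphism to the canonical model. By the
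basepoint-free theorem, \(K_X=\pi^*K_Y\) with \(K_Y\) an ample Cartier
divisor. The negativity lemma \cite[Lemma~3.39]{km} gives the following.
\begin{quote}
\((*)\) \textit{If a linear combination of \(\pi\)-exceptional prime divisors
has degree zero on every curve contracted by \(\pi\), then all its
coefficients vanish.}
\end{quote}
The coefficients may be complex, since the conditions are linear equations
over \(\mathbb{Z}\). In particular \(N(X)\leqslant b_2(X)\).

By the theorems of Koll\'ar \cite[Theorem~1.1]{kollar}, Hacon--McKernan
\cite{hm} and Takayama \cite{takayama}, there is an integer
\(m=m(n)\geqslant2\) such that \(|mK_X|\) is basepoint free and birational
for every minimal \(n\)-fold. We fix \(m\) and put \(L=K_X^{\otimes m}\).

\subsubsection*{Linear bounds: differential forms}

\begin{proposition}\label{prop:forms}
For \(0\leqslant p\leqslant n\) and \(j\geqslant0\), the invariant
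\(h^0(X,\Omega^p_X\otimes K_X^{\otimes j})\) is linearly bounded. So are the
numbers \(c_1^j\td_{n-j}\), the Betti number \(b_1\), and, when \(n=2\), the
Betti number \(b_2\).
\end{proposition}

\begin{proof}
Any big and globally generated line bundle \(L\) on a smooth projective
\(n\)-fold satisfies
\[
h^0(L^{\otimes a})\leqslant(a+1)^n(L^n)\qquad(a\geqslant0).
\]
This is clear on a curve. For \(n\geqslant2\), a general \(H\in|L|\) is
smooth and connected, and
\(h^0(L^{\otimes a})\leqslant1+\sum_{b=1}^a h^0(H,L^{\otimes b})\). The
inequality follows by induction on \(n\). Since
\(h^0(K_X^{\otimes j})\leqslant h^0(L^{\otimes j})\), the case \(p=0\) is
proved.

Choose \(\sigma_0,\dots,\sigma_n\in H^0(L)\) with the ratios
\(\sigma_i/\sigma_0\) algebraically independent. The sections
\(\sigma_0\,d\sigma_i-\sigma_i\,d\sigma_0\) of
\(\Omega^1_X\otimes L^{\otimes2}\) are a basis at the generic point. Wedging
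with their \((n-p)\)-fold products embeds \(\Omega_X^p\) in a sum of
\(\binom np\) copies of \(K_X\otimes L^{\otimes2(n-p)}\). This gives the
first assertion for all \(p\).

By Kawamata--Viehweg vanishing, \(\chi(X,tK_X)=h^0(X,tK_X)\) for integers
\(t\geqslant2\). Interpolation at \(t=2,\dots,n+2\) shows that the
coefficients of the Hilbert polynomial are linearly bounded. Finally,
\(b_1=2h^0(\Omega_X^1)\), and on a surface
\(b_2=12\chi(\OO_X)-v+2b_1-2\).
\end{proof}

\subsubsection*{Examples: fibre powers of a pencil}

We make a base change of degree \(k\) in a family of curves, and then take a
fibre power. The volume grows in proportion to \(k\), but the number of
components in a singular fibre grows as a higher power of \(k\). Such fibre
products, and the resolution used below, are classical; see Schoen
\cite{schoen}, Gross--Schoen \cite{gs} and Kolb \cite{kolb}. For a different
use of covers of large degree in threefold geography, see \cite{tn}.

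We need the following facts on toroidal embeddings without
self-intersection.

\begin{theorem*}[{\cite[Chapter~II, \S2]{kkms}}]
A rational subdivision of the conical complex defines a proper birational
toroidal modification. If the new cones are unimodular, the modification is
smooth and its boundary has simple normal crossings. It is projective if
there is a continuous integral piecewise linear function that is concave on
each old cone and has the new cones as its domains of linearity.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{theorem:examples}]
\emph{The family of curves.} Let
\(S\subset\mathbb{P}^2\times\mathbb{P}^1\) be the total space of a general
pencil of plane quartics. It is a smooth surface of bidegree \((4,1)\). The
relative dualizing sheaf \(\omega_{S/\mathbb{P}^1}=\OO(1,1)|_S\) is ample and
has self-intersection \(9\). There are \(27\) singular fibres, each
irreducible with one node. Let \(t_1,\dots,t_{27}\) be the critical values
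and \(t_{28}\) one more point, all taken to be finite. Let \(B\) be the smooth
projective model of the curve
\[
w^k=\frac{(t-t_1)\cdots(t-t_{14})}{(t-t_{15})\cdots(t-t_{28})}.
\]
It is totally ramified over the \(t_i\) and unramified elsewhere, so
\(\deg K_B=26k-28>0\).

Let \(S_k\) be the minimal resolution of \(S\times_{\mathbb{P}^1}B\), whose
singularities have the form \(xy=u^k\). Each of the \(27\) singular fibres of
\(S_k\to B\) is a reduced cycle of smooth curves \(G_0,\dots,G_{k-1}\). Here
\(G_0\) is the normalization of the nodal quartic, and the others are
\((-2)\)-curves. The sheaf \(\omega=\omega_{S_k/B}\) is the pullback of
\(\OO(1,1)\). Hence it is nef, has degree \(4\) on the fibres, is trivial on
\(G_1,\dots,G_{k-1}\), and has \(\omega^2=9k\).

\emph{The resolution.} Put \(d=n-1\), and let \(W\) be the \(d\)-fold fibre
product of \(S_k\) over \(B\). Consider a point of \(W\) at which exactly
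\(r\) coordinates are nodes. Up to a smooth factor, \(W\) is given there by
\[
x_1y_1=\dots=x_ry_r=u,
\]
where \(u\) is a local coordinate on \(B\). This is the toric variety of the
cone over \([0,1]^r\times\{1\}\). So \(W\), with the union of its singular
fibres as boundary, is a toroidal embedding without self-intersection. Each
singular fibre contributes the cone over the cubical complex \(\Gamma^d\),
where \(\Gamma\) is the cycle with vertices \(0,\dots,k-1\).

Orient each edge of \(\Gamma\) from its smaller vertex to its larger one.
This gives coordinates \(z_1,\dots,z_d\in[0,1]\) on each cube. Cut the cubes
along the hyperplanes \(z_i=z_j\). The result is a unimodular triangulation
of \(\Gamma^d\) with no new vertices. Let \(\psi\) be the function that is
affine on each simplex and takes the value \(\sum_{i<j}a_ia_j\) at the vertex
\(a=(a_1,\dots,a_d)\). On a cube, \(\psi\) differs by an affine function from
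\[
\sum_{i<j}\ell_i\ell_j\min(z_i,z_j),
\]
where \(\ell_i>0\) is the difference of the endpoints of the \(i\)th edge.
Thus \(\psi\) is concave on each cube, and its domains of linearity are the
simplices.

We obtain a projective resolution \(X=X_{n,k}\to W\). It has no exceptional
divisor, and the singular fibres of \(X\to B\) are reduced with simple normal
crossings. Let \(\omega_j\) be the pullback of \(\omega\) from the \(j\)th
factor. Since the resolution is small,
\[
K_X=\omega_1+\dots+\omega_d+K_B,
\]
with \(K_B\) pulled back to \(X\). This divisor is nef. In \(K_X^{d+1}\), the
only nonzero monomials are \(K_B\,\omega_1\cdots\omega_d\) and the
\(\omega_j\cdot\omega_1\cdots\omega_d\). Hence
\begin{equation}\label{eq:volume}
v(X)=(d+1)!\,4^{d-1}\Bigl(\tfrac92\,dk+4(26k-28)\Bigr)>0,
\end{equation}
and \(X\) is a minimal \(n\)-fold.

The components \(D_a\) of a singular fibre are indexed by the vertices \(a\)
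of \(\Gamma^d\). If no \(a_j\) is zero, then \(K_X\) is trivial on \(D_a\),
so \(\pi\) contracts \(D_a\) to a point. Therefore
\(N(X)\geqslant27(k-1)^d\).

\emph{The Milnor number.} Let \(D\) be the sum of the singular fibres, and
\(\Sigma\subset B\) the set of critical values. Toroidal modifications
preserve logarithmic differentials. So \(\Omega^1_X(\log D)\) is an extension
of \(\bigoplus_j\omega_j\) by the pullback of \(K_B+\Sigma\). These line
bundles come from surfaces or from a curve, and \(n\geqslant3\). Thus
\(\operatorname{ch}_n\Omega_X^1(\log D)=0\). The residue sequence
\[
0\to\Omega^1_X\to\Omega^1_X(\log D)\to\bigoplus\OO_{D_a}\to0
\]
now gives
\begin{equation}\label{eq:milnor}
s_n(X)=\sum D_a^n=(-1)^d\sum(\partial D_a)^d.
\end{equation}
The sums run over the components of all \(27\) fibres, and \(\partial D_a\) is
the divisor cut on \(D_a\) by the other components. The second equality holds
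because a fibre restricts trivially to \(D_a\).

The pair \((D_a,\partial D_a)\) is the toroidal modification of
\(G_{a_1}\times\dots\times G_{a_d}\) defined by the star of \(a\). It depends
only on the curves \(G_{a_j}\), their two marked points, and the directions
of the corresponding edges. These data range over finitely many isomorphism
classes, independently of \(k\). So the terms of \eqref{eq:milnor} are
uniformly bounded. Those with some \(a_j\in\{0,k-1\}\) contribute
\(O(k^{d-1})\) in total.

Suppose instead that \(1\leqslant a_j\leqslant k-2\) for all \(j\). Then each
\(G_{a_j}\) is a projective line, with one incoming and one outgoing edge.
Hence \(D_a\) is the toric variety of the fan cut out in \(\mathbb{R}^d\) by
the hyperplanes \(z_i=0\) and \(z_i=z_j\), and \(\partial D_a\) is its toric
boundary. The primitive vectors on the rays are \(\pm\sum_{i\in J}e_i\), for
nonempty \(J\subset\{1,\dots,d\}\). The convex function
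\[
\max(0,z_1,\dots,z_d)-\min(0,z_1,\dots,z_d)
\]
is linear on each cone and equals \(1\) on all these vectors. So
\(\partial D_a\) is nef, and its polytope is the difference body
\(\Delta+(-\Delta)\) of the standard simplex \(\Delta\). By the classical
formula for the volume of this body,
\[
(\partial D_a)^d=d!\operatorname{vol}\bigl(\Delta+(-\Delta)\bigr)=\binom{2d}{d}.
\]
There are \(27(k-2)^d\) such components, which gives the formula for \(s_n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(b)]
Take \(X_k=X_{3,k}\). Its volume is given by \eqref{eq:volume} with \(d=2\).
The smooth fibres of \(S_k\to B\) have Euler number \(-4\), and the singular
ones have Euler number \(k-4\). The curve \(B\setminus\Sigma\) has Euler
number \(1-26k\). The resolution replaces each of the \(27k^2\) nodes of
\(W\) by a line. Therefore
\[
c_3(X_k)=16(1-26k)+27(k-4)^2+27k^2=54k^2-632k+448.\qedhere
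\]
\end{proof}

\subsubsection*{Chern numbers in general}

We now argue in the cobordism ring, as Kotschick \cite{kotschick} and
Schreieder--Tasin \cite{st} do for other classification problems about Chern
numbers. Let \(R=\bigoplus R_n\) be the complex cobordism ring with real
coefficients, graded by complex dimension.

\begin{theorem*}[Milnor, Novikov; see \cite{stong}]
The dual of \(R_n\) is the space of linear combinations of Chern numbers in
dimension \(n\). If \(x_j\in R_j\) and \(s_j(x_j)\neq0\) for every
\(j\geqslant1\), then \(R=\mathbb{R}[x_1,x_2,\dots]\).
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
Let \(\mathcal{H}_n\) be the span of the numbers \(c_1^j\td_{n-j}\). Let
\(\mathcal{B}_n\) be the space of those \(\Phi\) for which
\(\Phi(X)/v(X)^2\to0\) as \(v(X)\to\infty\), where \(X\) runs over all
minimal \(n\)-folds. By Proposition~\ref{prop:forms}, the elements of
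\(\mathcal{H}_n\) are linearly bounded, so
\(\mathcal{H}_n\subset\mathcal{B}_n\). We have to prove equality.

Let \(I_n\subset R_n\) be the annihilator of \(\mathcal{B}_n\). We claim that
\(I=\bigoplus_{n\geqslant1}I_n\) is an ideal. Let \(\Phi\in\mathcal{B}_n\),
and let \(Z\) be a minimal \((n-j)\)-fold. For a minimal \(j\)-fold \(X\), we
have
\[
v(X\times Z)=\binom nj v(X)v(Z).
\]
So the functional \(x\mapsto\Phi(x\cdot[Z])\) lies in \(\mathcal{B}_j\), and
therefore \(I_j\cdot[Z]\subset I_n\). A smooth hypersurface of degree
\(e\geqslant j+3\) in \(\mathbb{P}^{j+1}\) is a minimal \(j\)-fold with
\(s_j=e(j+2-e^j)\neq0\). Products of such hypersurfaces thus span \(R\), and
the claim follows.

Theorem~\ref{theorem:examples} shows that \(s_j\notin\mathcal{B}_j\) for
\(j\geqslant3\). Hence \(I_j\) contains an element \(x_j\) with
\(s_j(x_j)\neq0\). It follows that \(R/I\) is generated by one element of
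degree \(1\) and one of degree \(2\). Consequently
\[
\dim\mathcal{B}_n=\dim R_n/I_n\leqslant\lfloor n/2\rfloor+1.
\]
On the other hand, a product of \(n-2b\) projective lines and \(b\) K3
surfaces has \(\chi(tK)=2^b(1-2t)^{n-2b}\). For
\(0\leqslant b\leqslant\lfloor n/2\rfloor\) these polynomials are linearly
independent. Thus \(\dim\mathcal{H}_n\geqslant\lfloor n/2\rfloor+1\), and
\(\mathcal{H}_n=\mathcal{B}_n\).
\end{proof}

\subsubsection*{Threefolds: hyperplane sections and deformations}

A hyperplane section will control \(b_2-N\), and deformation theory will
control \(2N-c_3\). The Euler number then gives \(b_3\). This last step,
which isolates the middle Betti number by combining weak Lefschetz with an
Euler characteristic, is the method of Katz \cite{katz}, extended to singular
varieties by Zhang \cite{zhang}.

\begin{proposition}\label{prop:lefschetz}
If \(n=3\), then \(b_2(X)\leqslant N(X)+Cv\).
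\end{proposition}

\begin{proof}
A general \(H\in|L|\) is a minimal surface of volume \(m(m+1)^2v\), by
adjunction. So \(b_2(H)\leqslant Cv\) by Proposition~\ref{prop:forms}. The
complement \(X^\circ=X\setminus H\) is the preimage of an affine open subset
\(Y^\circ\) of \(Y\). The exact sequence
\(H^2_c(X^\circ)\to H^2(X)\to H^2(H)\) and Poincar\'e duality give
\[
b_2(X)\leqslant b_2(H)+b_4(X^\circ).
\]
By Artin's vanishing theorem, \(H^p(Y^\circ,R^q\pi_*\mathbb{Q})=0\) when
\(p\) exceeds the dimension of the support of \(R^q\pi_*\mathbb{Q}\). That
dimension is \(3\) for \(q=0\), at most \(1\) for \(q=1,2\), and at most
\(0\) for \(q=3,4\). So the only term of total degree \(4\) in the Leray
spectral sequence is \(\bigoplus_{y\in Y^\circ}H^4(\pi^{-1}(y))\). Its
dimension is at most \(N(X)\).
\end{proof}

Let \(\mu(X)\) be the dimension of the Kuranishi space of \(X\). Since \(X\)
is of general type, \(H^0(X,T_X)=0\), and so the Kuranishi family is
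universal \cite{catanese}.

The next bound holds in every dimension. Its proof works at a general point
of the base, an idea familiar from the work of Arbarello and Cornalba
\cite{ac} on families of maps of curves.

\begin{proposition}\label{prop:upper}
We have \(\mu(X)\leqslant h^0(X,K_X\otimes L^{\otimes(n+2)})\leqslant Cv\).
\end{proposition}

\begin{proof}
Let \(M\) be a reduced irreducible component of dimension \(\mu(X)\) of the
Kuranishi germ. Let \(\mathcal{X}\to M\) be the family over it, with
\(X_0=X\), and put \(L_t=K_{X_t}^{\otimes m}\). We shrink \(M\) around \(0\)
whenever necessary.

Choose \(n+2\) general sections of \(L\). They define a morphism
\(f_0\colon X\to\mathbb{P}^{n+1}\) that is birational onto a hypersurface
\(Z_0\) of degree \(\delta=(L^n)\). Positive powers of \(L\) have no higher
cohomology. Hence the spaces \(H^0(X_t,L_t)\) and
\(H^0(X_t,L_t^{\otimes\delta})\) form vector bundles on \(M\). Extending our
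sections, we get \(f\colon\mathcal{X}\to\mathbb{P}^{n+1}\). The image \(Z_t\)
of \(f_t\) is a hypersurface, and \(\deg f_t\cdot\deg Z_t=\delta\).

The kernel of
\[
H^0(\mathbb{P}^{n+1},\OO(\delta))\to H^0(X_t,L_t^{\otimes\delta})
\]
is therefore nonzero. It is a line for \(t=0\), hence for all \(t\) near
\(0\). It follows that \(\deg Z_t=\delta\), that \(f_t\) is bimeromorphic
onto \(Z_t\), and that \(Z_t\) has an equation \(F_t\) depending
holomorphically on \(t\). Let \(\rho\colon M\to|\OO(\delta)|\) be the map
\(t\mapsto Z_t\).

\emph{The point \(0\) is isolated in its fibre under \(\rho\).} Suppose not.
Then there is a nonconstant map from a disc,
\(\gamma\colon(\mathbb{D},0)\to(M,0)\), with \(\rho\gamma\) constant. The
manifolds \(\mathcal{X}'=\mathcal{X}\times_M\mathbb{D}\) and
\(X\times\mathbb{D}\) are both proper modifications of
\(Z_0\times\mathbb{D}\). Dominate them by a manifold \(\mathcal{W}\), and let
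\(E\) and \(E'\) be the ramification divisors of the two maps from
\(\mathcal{W}\). Their supports are the exceptional loci, because both targets
are smooth.

The \(m\)-canonical bundles of \(\mathcal{X}'\) and \(X\times\mathbb{D}\) are
globally generated. So \(mE\) and \(mE'\) are both equal to the fixed divisor
of \(H^0(\mathcal{W},mK_{\mathcal{W}})\). Thus \(\mathcal{X}'\) and
\(X\times\mathbb{D}\) are isomorphic over \(\mathbb{D}\) outside subsets of
codimension at least two. By Hartogs' theorem, the coordinate vector field of
\(\mathbb{D}\) on \(X\times\mathbb{D}\) extends to \(\mathcal{X}'\). Its flow
trivializes the deformation \(\mathcal{X}'\). By universality \(\gamma\) is
constant, a contradiction.

So \(\rho\) is finite near \(0\), and \(d\rho\) is injective at a general
smooth point \(t\in M\). Let \(\tau\) be a tangent vector to \(M\) at \(t\),
and lift it locally to a vector field \(\tilde\tau\) along \(X_t\). The
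expression
\[
df(\tilde\tau)\wedge{\textstyle\bigwedge^n}df_t
\]
does not depend on the lift. It defines a global section of
\[
K_{X_t}\otimes f_t^*\det T_{\mathbb{P}^{n+1}}
=K_{X_t}\otimes L_t^{\otimes(n+2)},
\]
which is linear in \(\tau\). If this section is zero, then \(df(\tilde\tau)\)
is tangent to \(Z_t\) at a general point. Differentiating the identity
\(F_t\circ f_t=0\) shows that \(\tau(F)\) vanishes on \(Z_t\), and so is a
multiple of \(F_t\). Hence \(d\rho(\tau)=0\) and \(\tau=0\).

We conclude that
\(\mu(X)\leqslant h^0(X_t,K_{X_t}\otimes L_t^{\otimes(n+2)})\).
Semicontinuity and Proposition~\ref{prop:forms} finish the proof.
\end{proof}

Kuranishi's inequality \(\mu\geqslant h^1(T_X)-h^2(T_X)\) would now suffice
for the bound \(c_3\geqslant-Cv\). To reach \(b_3\) we need to improve it by
\(N\). We use a local form of the principle that obstructions annihilate
cohomology, due in the compact K\"ahler setting to Clemens \cite{clemens} and
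Manetti \cite{manetti}.

\begin{proposition}\label{prop:lower}
If \(n=3\), then \(\mu(X)\geqslant h^1(X,T_X)-h^2(X,T_X)+N(X)\).
\end{proposition}

\begin{proof}
Let \(E_1,\dots,E_N\) be the prime divisors contracted to points. Choose
disjoint Stein neighbourhoods of the distinct points among their images, on
which \(K_Y\) is trivial. Let \(U\subset X\) be the preimage of their union.
Then \(U\) carries a nowhere vanishing holomorphic \(3\)-form \(\theta\). By
Grauert--Riemenschneider vanishing and Cartan's Theorem~B, \(H^1(U,K_U)=0\).
Writing \(\iota\) for contraction, define
\[
\lambda_i\colon H^2(X,T_X)\to\mathbb{C},\qquad
\lambda_i([\xi])=\int_{E_i}\iota_\xi\theta,
\]
where \(\xi\) is a Dolbeault representative. This is well defined by Stokes'
theorem.

\emph{The \(\lambda_i\) are linearly independent.} Under Serre duality,
\(\lambda_i\) corresponds, up to a common sign, to the class of the current
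\([E_i]\otimes\theta\) in \(H^1(X,\Omega^1_X\otimes K_X)\). Suppose that
\(\sum a_i\lambda_i=0\). Restricting to \(U\) and dividing by \(\theta\), we
find that \(\sum a_i[E_i]=0\) in \(H^1(U,\Omega^1_U)\). So \(\sum a_iE_i\)
has degree zero on every compact curve in \(U\). A curve contracted by
\(\pi\) either lies in \(U\) or misses the \(E_i\). Thus all \(a_i\) vanish,
by \((*)\).

\emph{The \(\lambda_i\) vanish on obstructions.} Let \(A\) be a local Artin
\(\mathbb{C}\)-algebra. A deformation of \(X\) over \(A\) is given by a
\(T_X\)-valued \((0,1)\)-form \(\varphi\), with coefficients in
\(\mathfrak{m}_A\), such that
\[
o(\varphi):=\bar\partial\varphi-\tfrac12[\varphi,\varphi]=0.
\]
Let \(A'\to A\) be a small extension with kernel \(J\), so that
\(\mathfrak{m}_{A'}J=0\). If \(\varphi'\) is any lift of \(\varphi\), then the
obstruction to extending the deformation is the class of \(o(\varphi')\) in
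\(H^2(X,T_X)\otimes J\).

For any \(\varphi\), integrable or not, and any \((3,0)\)-form \(\alpha\),
the generalized Cartan formula \cite[\S3]{lry} reads
\begin{equation}\label{eq:cartan}
e^{-\iota_\varphi}\,d(e^{\iota_\varphi}\alpha)
=P_\varphi\alpha\pm\iota_{o(\varphi)}\alpha,\qquad
P_\varphi\alpha:=\bar\partial\alpha+\partial(\iota_\varphi\alpha).
\end{equation}
The sign depends on conventions and plays no role. Note that
\(P_\varphi\alpha\) has type \((3,1)\).

Suppose that \(o(\varphi)=0\) over \(A\). Suppose also that \(\alpha\) is a
\((3,0)\)-form on \(U\), with coefficients in \(A\), such that
\begin{equation}\label{eq:lift}
\alpha\equiv\theta\pmod{\mathfrak{m}_A},\qquad P_\varphi\alpha=0.
\end{equation}
Choose arbitrary lifts \(\varphi'\) and \(\alpha'\) to \(A'\). Both
\(\beta=P_{\varphi'}\alpha'\) and \(o(\varphi')\) have coefficients in \(J\),
so \eqref{eq:cartan} becomes
\begin{equation}\label{eq:exact}
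d(e^{\iota_{\varphi'}}\alpha')=\beta\pm\iota_{o(\varphi')}\theta.
\end{equation}

If \(o(\varphi')=0\), this shows that the \((3,1)\)-form \(\beta\) is closed.
As \(H^1(U,K_U)=0\), we can write \(\beta=\bar\partial\eta\), with \(\eta\) a
\((3,0)\)-form having coefficients in \(J\). Then \(\alpha'-\eta\) satisfies
\eqref{eq:lift} over \(A'\). By induction on the length of \(A\), every
deformation therefore admits an \(\alpha\) satisfying \eqref{eq:lift}.

For an arbitrary lift \(\varphi'\), integrate \eqref{eq:exact} over the
compact surface \(E_i\). The left side is exact and \(\beta\) has type
\((3,1)\), so both integrate to zero. Hence \(\lambda_i([o(\varphi')])=0\).

All obstructions thus lie in \(\bigcap_i\ker\lambda_i\), which has dimension
\(h^2(T_X)-N\). By \cite[Theorem~11.1]{hartshorne}, the completed local ring
of the Kuranishi space is the quotient of a power series ring in \(h^1(T_X)\)
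variables by at most \(h^2(T_X)-N\) equations. This gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(a)]
The bounds on \(b_2-N\) follow from \((*)\) and
Proposition~\ref{prop:lefschetz}. By Riemann--Roch,
\[
\chi(X,T_X)=\tfrac12c_1^3-\tfrac{19}{24}c_1c_2+\tfrac12c_3
=\tfrac12c_3-\tfrac12v-19\chi(\OO_X).
\]
We have \(h^0(T_X)=0\) and \(h^3(T_X)=h^0(\Omega^1_X\otimes K_X)\). Hence
\begin{align*}
N-\tfrac12c_3
&\leqslant\mu(X)+h^0(\Omega_X^1\otimes K_X)-\tfrac12v-19\chi(\OO_X)
&&\text{(Proposition~\ref{prop:lower})}\\
&\leqslant Cv
&&\text{(Propositions~\ref{prop:forms} and \ref{prop:upper}).}
\end{align*}
Since \(c_3=2-2b_1+2b_2-b_3\), it follows that
\[
b_3=2-2b_1+2(b_2-N)+(2N-c_3)\leqslant Cv.
\]
Finally, each term on the right side of
\[
c_3-2N=2-2b_1+2(b_2-N)-b_3
\]
is now known to be linearly bounded. Therefore \(|c_3-2N|\leqslant Cv\).
\end{proof}

\end{document}
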